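\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Full Local Stability in Multiwinner Elections:\\
From Near-Optimal Quotas to $\Sigma_2^p$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Full local stability is a proportionality requirement for ranked ballots:
with $n$ voters and $k$ seats, no set of $\ell$ candidates may be preferred
to the committee by more than $\frac{\ell n}{k+1}$ voters. It cannot always be
met, and the known guarantees either lose a constant factor or are tailored to
one value of $\ell$. We prove that the loss is essentially confined to small
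coalitions. For each $\eps>0$, every election has a committee that meets the
requirement up to a factor of $1+\eps$ for all $\ell\ge L$ simultaneously,
where $L=O(\eps^{-2}\log\frac1\eps)$ does not depend on the election or on
$k$. No value of $\ell$ permits a factor of exactly $1$. We also prove that
deciding whether a fully locally stable committee exists is
$\Sigma_2^p$-complete, as conjectured by Aziz, Elkind, Faliszewski, Lackner
and Skowron.
\end{abstract}

\section{Introduction}
\noindent
The Condorcet principle says that a winner should not be one whom a majority
would like to replace. When several seats are to be filled, groups smaller
than a majority have a claim as well. Aziz et al.~\cite{AEFLS} express this
through \emph{local stability}: if $n$ voters elect $k$ candidates, then no
outsider should be ranked above all the winners by more than $\frac{n}{k+1}$
voters. This protects the first seat of each group, but no further seats.
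They therefore also define \emph{full local stability}, an ordinal counterpart
of extended justified representation~\cite{JR}. Here a group of more than
$\frac{\ell n}{k+1}$ voters may object by naming $\ell$ candidates that each of
its members prefers, position by position, to her $\ell$ best winners. It is
this stronger notion that forces parties to be represented in proportion to
their size.

For approval ballots, the analogous requirement can always be
satisfied~\cite{JR}, and even the core is now known to be
non-empty~\cite{BGP}. For ranked ballots, cycles get in the way. It is then
natural to ask how far the quota $\frac{\ell n}{k+1}$ has to be raised, and how
hard it is to recognize the elections in which it need not be raised at all.

Earlier work gives two kinds of answers to the first question. First, Jiang,
Munagala and Wang~\cite{JMW} show that a $32$-approximate core exists for all
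monotone preferences over committees, and Song and Nguyen~\cite{SN} lower this
constant. An objection in the above sense is an improvement in the
lexicographic order on committees, which is monotone. So these results give
full local stability up to a constant factor. However, no theorem that bounds
all $\ell$ by the same factor can go below $2$, because of the case
$\ell=1$~\cite{JMW}.

Second, Song, Nguyen and Lin~\cite{SNL} construct, for a prescribed $\ell$, a
committee in which only about $\frac{\ell n}{k}$ voters can rank an outsider
above all but $\ell-1$ winners. This gives a factor that tends to $1$ as
$\ell$ grows. However, the committee depends on $\ell$, whereas a parliament
has to answer to groups of all sizes at once.

Our main result is that one committee can serve all large groups almost
perfectly (Theorem~\ref{thm:main}). For every $\eps\in(0,1]$, every election
has a committee against which no set of $\ell$ candidates gathers more than
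\[
(1+\eps)\cdot\max\{\ell,L\}\cdot\frac{n}{k+1}
\]
supporters, where $L=256\,\eps^{-2}\ln(8/\eps)$. For the second question, Aziz
et al.~\cite{AEFLS} proved that verifying full local stability is
coNP-complete, and conjectured that the existence problem is complete for the
second level of the polynomial hierarchy. We confirm this
(Theorem~\ref{thm:hard}).

The proof of Theorem~\ref{thm:main} follows an established outline: find a
fractional equilibrium, sample from it, and recurse on the voters who are left
unserved. The recursion is due to Jiang et al.~\cite{JMW}. The equilibrium is
a variant of the ordinal Lindahl equilibrium of Song et al.~\cite{SNL} (see
also the exposition in~\cite{CRW}), with capacities as in Lindahl equilibria
for cardinal utilities~\cite{MSWW,KP}. What we add is a way to combine ordinal
prices with capacities, and an exchange argument by which a single cutoff in
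each ballot controls objections of every larger size.

We should be plain about what is not achieved. The most prominent open
questions in this area concern $\ell=1$. There, the published bounds on the
best factor are $2$ and about $4.911$~\cite{JMW,SNL,CRW}, and the published
bounds on the number of candidates needed for a Condorcet winning set are
three and five~\cite{ELS,CLRVW,SNL}. We settle neither question.

\section{Preliminaries}
\noindent
We write $[p]=\{1,\dots,p\}$. An \emph{election} $E=(C,V)$ consists of a finite
set $C$ of candidates and a list $V$ of $n\ge1$ voters, where voter $v$ has a
linear order $\succ_v$ over $C$. A \emph{committee} is a subset of $C$. For
$X\subseteq C$ and $j\le|X|$, let $X_v^j$ be the $j$-th best element of $X$
according to $v$. A \emph{prefix} of $v$ is a set $W\subseteq C$ such that
$c\in W$ and $c'\succ_v c$ imply $c'\in W$. For a vector
$\lambda\in\mathbb R^C$ we let $\lambda(X)=\sum_{c\in X}\lambda_c$.

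\begin{definition}[Aziz et al.~\cite{AEFLS}]\label{def:fls}
Let $S$ and $T$ be sets of candidates with $1\le|T|=\ell\le|S|=k$. Voter $v$
\emph{supports $T$ against $S$} if $T_v^j\succeq_v S_v^j$ for all
$j\in[\ell]$, and at least one of these comparisons is strict. Committee $S$
provides \emph{$\ell$-local stability} if no set of $\ell$ candidates has more
than $\frac{\ell n}{k+1}$ supporters against it. It provides \emph{full local
stability} if this holds for every $\ell\in[k]$.
\end{definition}

Equivalently, $v$ supports $T$ if there is a bijection from $T$ to her $\ell$
best members of $S$ under which every element of $T$ is at least as good as its
image, and some element is strictly better. This is the form used
in~\cite{AEFLS}. Note that $T$ may intersect $S$.

\begin{proposition}\label{prop:prefix}
Suppose that $v$ supports $T$ against $S$. Then $T\not\subseteq S$, and every
prefix $W$ of $v$ satisfies $T\subseteq W$ or $|T\cap W|\ge|S\cap W|$.
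\end{proposition}
\begin{proof}
If $T\subseteq S$, then $S_v^j\succeq_v T_v^j$ for all $j$, so no comparison is
strictly in favor of $T$. Now let $\ell=|T|$ and $j=|S\cap W|$. If $j\ge\ell$,
then $T_v^\ell\succeq_v S_v^\ell\in W$, so $T\subseteq W$. If $0<j<\ell$, then
$T_v^j\succeq_v S_v^j\in W$, so $|T\cap W|\ge j$. The case $j=0$ is trivial.
\end{proof}

We use Brouwer's fixed-point theorem and the following Chernoff bound: if $Y$
is a sum of independent random variables with values in $[0,1]$, and
$\mu=\E[Y]$, then $\Pr[Y\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$ for
$0<\delta<1$.

\section{Full Local Stability with Relaxed Quotas}
\noindent
For $\eps\in(0,1]$, let $L(\eps)=256\,\eps^{-2}\ln(8/\eps)$. We have not tried
to optimize the constant.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$. For every election $(C,V)$ and every $k\in[|C|]$ there is a
committee $S$ of size $k$ such that, for all $\ell\in[k]$, every set of $\ell$
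candidates has at most
\[
(1+\eps)\cdot\max\{\ell,L(\eps)\}\cdot\frac{n}{k+1}
\]
supporters against $S$.
\end{theorem}

The idea is to let each voter pay for a prefix of her ballot. If the prefix
holds enough winners, then an objection that she supports has to be expensive
for her. The next example shows why the prefix cannot simply be defined to hold
about $L$ winners, as it would be if only $\ell=L$ mattered.

\begin{example}
{\em
Suppose that all voters have the same ranking, and that $k$ is much larger than
$L$. A committee that contains the top $L$ candidates but not the next one is
immune to objections of size at most $L$. Yet all voters support the top $L+1$
candidates against it. Here each prefix has to hold a number of winners
proportional to $k$. In the next subsection, popular candidates become cheap,
so that prefixes lengthen exactly where this is needed.
}
\end{example}

\subsection{Prices with Capacities}
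\noindent
In the following lemma, $x_c$ is the extent to which $c$ is elected, and
$\lambda_c$ is the price of $c$ for a voter whose prefix contains it. Only
fully elected candidates are sold at a discount.

\begin{lemma}\label{lem:prices}
Let $U$ be a non-empty group of voters, and let $L,N>0$. There are vectors
$x,\lambda\in[0,1]^C$ and a prefix $W_v$ of each $v\in U$ such that:
\begin{itemize}
\item[(1)] $\lambda_c=1$ whenever $x_c<1$;
\item[(2)] $\lambda_c\cdot|\{v\in U: c\in W_v\}|\le N$ for each $c\in C$;
\item[(3)] for each $v\in U$, we have $W_v=C$ or
$\sum_{c\in W_v}\lambda_cx_c>L$;
\item[(4)] $\sum_{c\in C}x_c<(L+2)\,|U|/N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g(a)=\min\{1,\max\{0,L+1-a\}\}$. Given $t\in[0,2]^C$, define
\begin{align*}
x_c&=\min\{t_c,1\}, &
\lambda_c&=\min\{2-t_c,1\},\\
A_v(c)&=\sum_{c'\succ_v c}\lambda_{c'}x_{c'}, &
D_c&=\lambda_c\sum_{v\in U}g(A_v(c)).
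\end{align*}
All of these depend continuously on $t$. Hence the map that replaces each
$t_c$ by $\min\{2,\max\{0,t_c+D_c-N\}\}$ has a fixed point $t$. We use the
quantities defined by this point, and set $W_v=\{c:A_v(c)\le L\}$. This is a
prefix of $v$, because $A_v$ is non-decreasing along her ballot.

If $t_c=2$, then $D_c=0$, and the map would decrease $t_c$. So $t_c<2$ for all
$c$. Since $t$ is a fixed point, it follows that $D_c\le N$, with equality
whenever $t_c>0$.

Property (1) is immediate. Property (2) follows from $D_c\le N$, as
$g(A_v(c))=1$ for $c\in W_v$. For (3), suppose that $W_v\ne C$, and let $c$ be
the best candidate of $v$ outside $W_v$. Then
$\sum_{c'\in W_v}\lambda_{c'}x_{c'}=A_v(c)>L$.

For (4), recall that $x_c>0$ implies $D_c=N$. Therefore
\[
N\sum_{c\in C}x_c=\sum_{c\in C}x_cD_c
=\sum_{v\in U}\sum_{c\in C}\lambda_cx_c\,g(A_v(c)).
\]
Fix $v$, and let $c$ be her worst candidate with $A_v(c)<L+1$. Candidates below
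$c$ contribute nothing to the inner sum, so this sum is at most
$A_v(c)+\lambda_cx_c<L+2$.
\end{proof}

\subsection{From Prices to Committees}
\noindent
Take $x$, $\lambda$ and $(W_v)_{v\in U}$ from Lemma~\ref{lem:prices}, and let
$\theta>0$. Let $R\subseteq C$ contain every candidate $c$ with $x_c=1$. We say
that $R$ \emph{serves} a voter $v\in U$ if $W_v=C$ or
$\lambda(R\cap W_v)\ge\theta$. The next lemma is the step that deals with all
sizes of objections at once.

\begin{lemma}\label{lem:served}
Let $S\supseteq R$, and let $T$ be a set of $\ell\in[|S|]$ candidates. At most
$N\cdot\max\{1,\ell/\theta\}$ of the voters served by $R$ support $T$ against
$S$.
\end{lemma}
\begin{proof}
Let $U^*$ be the set of these voters, and assume that it is not empty. By (1),
every candidate outside $R$ has price $1$. We claim that each $v\in U^*$
satisfies
\begin{equation}\label{eq:alt}
T\subseteq W_v\qquad\text{or}\qquad\lambda(T\cap W_v)\ge\theta.
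\end{equation}
Indeed, suppose that $T\not\subseteq W_v$. Then $W_v\ne C$, and so
$\lambda(R\cap W_v)\ge\theta$. Proposition~\ref{prop:prefix} gives
$|T\cap W_v|\ge|S\cap W_v|\ge|R\cap W_v|$. Thus $W_v$ contains at least as many
candidates from $T\setminus R$ as from $R\setminus T$. The former have price
$1$, and the latter have price at most $1$. Hence
$\lambda(T\cap W_v)\ge\lambda(R\cap W_v)\ge\theta$, which proves the claim.

Suppose first that $\lambda(T)<\theta$. By \eqref{eq:alt}, we have
$T\subseteq W_v$ for all $v\in U^*$. By Proposition~\ref{prop:prefix}, there is
a candidate $c\in T\setminus S$. Its price is $1$, so (2) gives $|U^*|\le N$.

Now suppose that $\lambda(T)\ge\theta$. Then both alternatives in
\eqref{eq:alt} imply $\lambda(T\cap W_v)\ge\theta$. By (2),
\[
\theta\,|U^*|\le\sum_{v\in U}\lambda(T\cap W_v)
=\sum_{c\in T}\lambda_c\cdot|\{v\in U:c\in W_v\}|\le\ell N.\qedhere
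\]
\end{proof}

Sampling from $x$ serves almost all voters. The remaining ones are so few that
we can afford to treat them much more generously in the next round.

\begin{proposition}\label{prop:general}
Let $\eps\in(0,1]$ and $K>0$. Every election has a set $R\subseteq C$ with
$|R|<K$ such that, for each $S\supseteq R$ and each $\ell\in[|S|]$, every set
of $\ell$ candidates has at most $(1+\eps)\max\{\ell,L(\eps)\}\,n/K$ supporters
against $S$.
\end{proposition}
\begin{proof}
Let $\delta=\eps/8$, so that $L:=L(\eps)=4\delta^{-2}\ln(1/\delta)$. Set
\[
\theta=(1-\delta)L,\qquad
N_i=\frac{(L+2)\,\delta^i\,n}{(1-\delta)K}\quad(i=0,1,2,\dots).
\]
Start with $U_0=V$. In round $i$, if $U_i\ne\emptyset$, apply
Lemma~\ref{lem:prices} to $U_i$, $L$ and $N_i$. Form a set $R_i$ by including
each candidate $c$ independently with probability $x_c$. Let $U_{i+1}$ consist
of the voters in $U_i$ whom $R_i$ does not serve. If $U_i=\emptyset$, let $R_i$
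and $U_{i+1}$ be empty.

Condition on the rounds before $i$, and consider $v\in U_i$ with $W_v\ne C$.
The quantity $\lambda(R_i\cap W_v)$ is a sum of independent variables in
$[0,1]$, and by (3) its mean exceeds $L$. So $v$ is unserved with probability
at most $e^{-\delta^2L/2}=\delta^2$. It follows that
$\E|U_i|\le\delta^{2i}n$. In particular, with probability one, some $U_i$ is
empty. By (4),
\[
\E|R_i|\le\frac{(L+2)\,\E|U_i|}{N_i}\le(1-\delta)\,\delta^iK,
\]
and the first inequality is strict for $i=0$. Hence $\E\sum_i|R_i|<K$. Fix a
run that terminates and has $\sum_i|R_i|<K$, and let $R=\bigcup_iR_i$.

Let $S\supseteq R$ and $|T|=\ell$. Every voter is served in some round. By
Lemma~\ref{lem:served}, the number of supporters of $T$ is at most
\[
\sum_{i\ge0}N_i\cdot\frac{\max\{\theta,\ell\}}{\theta}
\le\frac{L+2}{L\,(1-\delta)^3}\cdot\max\{\ell,L\}\cdot\frac nK.
\]
Since $L\ge2/\delta$, we have $(L+2)/L\le1+\delta\le(1-\delta)^{-1}$. Finally,
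$(1-\delta)^{-4}\le(1-\eps/2)^{-1}\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:general} with $K=k+1$. Then $|R|\le k$, and any
committee of size $k$ that contains $R$ has the required property.
\end{proof}

The guarantee in Proposition~\ref{prop:general} survives the addition of
arbitrary candidates. We can therefore set aside a few seats for the benefit of
small groups.

\begin{corollary}
In Theorem~\ref{thm:main}, if the factor $1+\eps$ is replaced by $(1+\eps)^2$,
then we can require in addition that every set of $\ell$ candidates has at most
$\frac{4L(1)}{\eps}\cdot\frac{\ell n}{k+1}$ supporters.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:general} with parameters $\eps$ and
$K=\frac{k+1}{1+\eps}$, and again with parameters $1$ and
$K=\frac{\eps(k+1)}{1+\eps}$. The two sets together have fewer than $k+1$
elements. Extend their union to a committee of size $k$.
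\end{proof}

\subsection{A Lower Bound}
\noindent
One might hope that, from some size on, the quota does not have to be raised at
all. This is not so. The bound below parallels the lower bounds for single
challengers in~\cite{JMW,SNL}, and uses cyclic rankings in the same way.

\begin{proposition}\label{prop:lower}
For all $\ell\ge1$ and $\eta>0$, there are elections with arbitrarily large $k$
in which every committee of size $k$ faces a set of $\ell$ candidates with more
than $(\ell+1-\eta)\frac{n}{k+1}$ supporters.
\end{proposition}
\begin{proof}
Let $k=r(\ell+1)-1$ for some $r\ge2$, and let $M>\ell$. There are $r$ parties,
each with $M$ voters and $M$ candidates, so $\frac n{k+1}=\frac M{\ell+1}$. In
a party with candidates $c_1,\dots,c_M$, voter $j$ has the ranking
$c_j\succ c_{j+1}\succ\dots\succ c_{j-1}$ (indices modulo $M$), followed by the
candidates of the other parties.

Let $|S|=k$. Some party has at most $\ell$ candidates in $S$. Let $T$ be a set
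of $\ell$ candidates of this party that contains $c_{i-1}$ for each $c_i\in S$.
Consider a voter $j$ of this party with $c_j\notin S$. She prefers $c_{i-1}$ to
$c_i$ for each $c_i\in S$, and she prefers all of $T$ to the members of $S$
from other parties. So she supports $T$. There are at least $M-\ell$ such
voters, which is more than $(\ell+1-\eta)\frac M{\ell+1}$ for large $M$.
\end{proof}

Thus the best factor that can be guaranteed for all $\ell\ge L$ simultaneously
lies between $1+\frac1L$ and $1+O\bigl(\sqrt{(\log L)/L}\bigr)$.

\section{Computational Complexity}
\noindent
We now return to the exact quota. Deciding whether some committee provides
$1$-local stability is NP-complete~\cite{AEFLS}. Full local stability lies one
level higher.

\begin{theorem}\label{thm:hard}
Given an election $(C,V)$ and a number $k\in[|C|]$, it is
$\Sigma_2^p$-complete to decide whether some committee of size $k$ provides
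full local stability.
\end{theorem}
\begin{proof}
The supporters of a given set against a given committee can be counted in
polynomial time, so the problem is in $\Sigma_2^p$. For hardness, we use the
following $\Sigma_2^p$-complete problem~\cite{Sto,Wra}. We are given a 3-CNF
formula $\varphi$ over variables $x_1,\dots,x_p,y_1,\dots,y_r$, with $p,r\ge1$.
The question is whether some assignment to the $x$-variables has no extension
that satisfies $\varphi$.

\smallskip
\noindent{\bf Candidates\ }
Let $k=p+r+3$. There is a special candidate $d$. The other candidates are
divided into \emph{classes} $K_0,\dots,K_{k-1}$, and each of them is either
\emph{old} or \emph{new}.
\begin{itemize}
\item $K_0=\{w_0\}$ and $K_1=\{w_1\}$, where both candidates are old.
\item $K_2=\{b,t\}$, where $b$ is old and $t$ is new.
\item The class of variable $x_i$ has old candidates $x_i,\bar x_i$ and new
candidates $x_i',\bar x_i'$.
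\item The class of variable $y_j$ has an old candidate $b_j$ and new candidates
$y_j',\bar y_j'$.
\end{itemize}
Thus each literal $u$ has a new candidate $u'$. Let $s=k-2\ge3$ be the number
of classes that contain new candidates.

\smallskip
\noindent{\bf Voters\ }
Whatever we leave unspecified in a ranking is fixed arbitrarily. A \emph{cyclic
voter with start $i$} has a ranking of the form
$K_i\succ K_{i+1}\succ\dots\succ K_{i-1}\succ d$ (indices modulo $k$). There
are three kinds of such voters.
\begin{itemize}
\item A \emph{positive} voter has $x_j'\succ x_j\succ\bar x_j'\succ\bar x_j$
for each $j\in[p]$. In all other classes she ranks new candidates above old
ones.
\item A \emph{negative} voter has $\bar x_j'\succ\bar x_j\succ x_j'\succ x_j$
for each $j\in[p]$. In all other classes she ranks new candidates above old
ones.
\item A \emph{conservative} voter ranks old candidates above new ones in every
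class.
\end{itemize}
For $i\ge2$, the \emph{guard} of $K_i$ is obtained from a positive voter with
start $i$ by changing the top of her ranking to
$\mathrm{old}(K_i)\succ d\succ\mathrm{new}(K_i)$.

We also need \emph{test voters}. For the class $K$ of each variable, there are
$s+1$ voters with the ranking
\[
w_0\succ t\succ\mathrm{old}(K)\succ\mathrm{new}(K)\succ b
\succ\text{other new}\succ\text{other old}\succ d.
\]
For each clause $\gamma$, there are $s+1$ voters with the ranking
\[
w_0\succ\{u':u\in\gamma\}\succ b\succ t
\succ\text{other new}\succ\text{other old}\succ d.
\]
Let $Z$ be the number of test voters, and let $Q$ be the smallest odd integer
greater than $Z$. Note that $Q>s+1$. The electorate consists of groups
$G_0,\dots,G_{k-1}$ of size $Q$ and a group $X$ of size $Q-1$.
\begin{itemize}
\item $G_0$ has the test voters and $Q-Z$ positive voters with start $0$.
\item $G_1$ has $Q-1-s$ conservative voters and $s+1$ positive voters, all with
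start $1$.
\item For $i\ge2$, group $G_i$ has the guard of $K_i$, as well as
$\frac{Q-1}2$ positive and $\frac{Q-1}2$ negative voters with start $i$.
\item $X$ has $Q-1$ positive voters with start $0$, modified so that they rank
$d$ first.
\end{itemize}
The construction takes polynomial time. We have $n=(k+1)Q-1$. Hence, for
$\ell\in[k]$, a set of size $\ell$ witnesses a violation of $\ell$-local
stability if and only if it has at least $\ell Q$ supporters.

A \emph{transversal} is a set that consists of one candidate from each class.
We call it \emph{standard} if all its members are old. Standard transversals
correspond to assignments to the $x$-variables in the obvious way.

\smallskip
\noindent{\bf Stable committees are standard\ }
Suppose that $S$ has size $k$ and provides $1$-local stability. If
$S\cap K_i=\emptyset$, then all $Q$ voters in $G_i$ prefer any old candidate of
$K_i$ to all members of $S$. So $S$ meets all $k$ classes, and is a
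transversal. If its member in some class $K_i$ is new, then the guard of $K_i$
and the $Q-1$ voters in $X$ prefer $d$ to all members of $S$. So $S$ is
standard.

From now on, let $S$ be a standard transversal. For a voter in $G_i$, all
candidates that are at least as good as her best member of $S$ lie in $K_i$.
Therefore,
\begin{equation}\label{eq:meet}
\text{if a voter in $G_i$ supports $T$ against $S$, then }T\cap K_i\ne\emptyset.
\end{equation}

\smallskip
\noindent{\bf There are no violations with $\ell<k$\ }
First let $T=\{c\}$ with $c\notin S$. If $c=d$, then only the voters in $X$
support $T$. Otherwise $c\in K_i$ for some $i\ge2$, and only voters in $G_i$
can support $T$. If $c$ is new, then the guard does not support it. If $c$ is
old, then $K_i$ is the class of an $x$-variable, and either the positive or the
negative voters of $G_i$ do not support it. In each case there are fewer than
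$Q$ supporters.

Now let $1<\ell<k$, and suppose that a set $T$ of size $\ell$ has at least
$\ell Q$ supporters. As $|X|<Q$, at least $\ell$ of the groups $G_i$ contain
supporters. By \eqref{eq:meet}, there is an index set $I$ of size $\ell$ such
that $T$ consists of one candidate from each $K_i$ with $i\in I$. Consider a
supporter who is not a test voter, and let $i$ be her start. She ranks all of
$T$ at least as high as her $\ell$-th best member of $S$, which lies in
$K_{i+\ell-1}$. Hence $I=\{i,\dots,i+\ell-1\}$ modulo $k$. Since $\ell<k$, this
is true for at most one $i$. If it is true for some $i\ne0$, then every
supporter is a test voter or belongs to $G_i$. Otherwise, every supporter
belongs to $G_0\cup X$. In both cases there are at most $2Q-1<\ell Q$
supporters, a contradiction.

\smallskip
\noindent{\bf Violations with $\ell=k$\ }
A set of size $k$ witnesses a violation if and only if at most $n-kQ=Q-1$
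voters fail to support it. We show that there is such a set if and only if the
assignment given by $S$ extends to a satisfying assignment of $\varphi$.
Together with the previous two steps, this completes the proof. Observe that a
voter who is not a test voter supports a transversal $T\ne S$ if and only if,
in every class, she weakly prefers the member of $T$ to the member of $S$.

Suppose that there is a satisfying extension. Let $T$ consist of $w_0,w_1,t$
and the candidates $u'$ for all true literals $u$. All positive and negative
voters, including those in $X$, support $T$. For a test voter we give a
bijection from $T$ to $S$.
\begin{itemize}
\item If she tests a class $K$, map $t$ to the member of $S$ in $K$, and map
the member of $T$ in $K$ to $b$.
\item If she tests a clause $\gamma$, pick a true literal $u\in\gamma$. Map
$u'$ to $b$, and map $t$ to the member of $S$ in the class of $u'$.
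\end{itemize}
In both cases, map each remaining member of $T$ to the member of $S$ in the
same class. This bijection fixes $w_0$ and $w_1$, and the voter strictly
prefers every other member of $T$ to its image. So only the $Q-1-s$
conservative voters and the $s$ guards can fail to support $T$.

Conversely, suppose that $|T|=k$ and that at most $Q-1$ voters fail to support
$T$. Then each $G_i$ contains a supporter, so $T$ is a transversal by
\eqref{eq:meet}, and $T\ne S$. There are at least $s(Q-1)/2\ge Q$ positive
voters, and the same holds for negative voters. So $T$ has a supporter of each
of these two kinds. It follows that if $u$ is the member of $S$ in the class of
an $x$-variable, then the member of $T$ in this class is $u$ or $u'$. As every
other class has only one old candidate, all members of $T\setminus S$ are new.

Since $T$ contains a new candidate, no conservative voter supports it. At most
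$s$ further voters fail to support it. Each test ranking is held by $s+1$
voters, so all test voters support $T$.

We claim that $t\in T$. Otherwise, $T$ contains a new candidate from the class
$K$ of some variable. The voters who test $K$ have the prefix
$\{w_0,t\}\cup\mathrm{old}(K)$, which contains two members of $S$ but only one
member of $T$. This contradicts Proposition~\ref{prop:prefix}.

Thus $t\in T$ and $b\notin T$. The voters who test a clause $\gamma$ have the
prefix $\{w_0,b\}\cup\{u':u\in\gamma\}$, which contains two members of $S$. By
Proposition~\ref{prop:prefix}, we have $u'\in T$ for some $u\in\gamma$. The set
of literals $\{u:u'\in T\}$ therefore meets every clause. It contains at most
one literal of each variable, and it agrees with the assignment given by $S$.
Hence this assignment has a satisfying extension.
\end{proof}

\section{Conclusions and Research Directions}
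\noindent
Full local stability is hard to achieve exactly, in two senses. It can fail for
objections of any given size, and recognizing the elections in which it is
achievable is $\Sigma_2^p$-complete. Nevertheless, as a standard of
proportionality for large groups it is almost attainable in every election: a
single committee respects the claims of all groups that deserve at least $L$
seats, up to a factor that tends to $1$ as $L$ grows.

Several questions remain. Our committee depends on $\eps$, and we do not know
whether a quota of $(\ell+o(\ell))\frac n{k+1}$ can be met for all $\ell$ at
once. Proposition~\ref{prop:lower} does not even exclude
$(\ell+O(1))\frac n{k+1}$. Our proof relies on a fixed point, so it does not
yield a polynomial-time voting rule. Finally, the optimal quota for $\ell=1$
and the worst-case size of a Condorcet winning set are not determined by the
methods of this paper.

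\begin{thebibliography}{99}

\bibitem{JR}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2), 2017.

\bibitem{AEFLS}
H.~Aziz, E.~Elkind, P.~Faliszewski, M.~Lackner, and P.~Skowron.
The Condorcet principle for multiwinner elections: From shortlisting to
proportionality. In \emph{Proceedings of IJCAI}, 2017.

\bibitem{BGP}
P.~Becker, M.~Greger, and D.~Peters.
Existence of the core in approval-based committee elections.
arXiv:2609.11912, 2026.

\bibitem{CLRVW}
M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang.
Six candidates are often enough to win a voter majority.
In \emph{Proceedings of STOC}, 2025.

\bibitem{CRW}
M.~Charikar, P.~Ramakrishnan, and K.~Wang.
An exposition of five candidates suffice for a majority.
arXiv:2606.14666, 2026.

\bibitem{ELS}
E.~Elkind, J.~Lang, and A.~Saffidine.
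Condorcet winning sets.
\emph{Social Choice and Welfare}, 44(3), 2015.

\bibitem{JMW}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{Proceedings of STOC}, 2020.

\bibitem{KP}
C.~Kroer and D.~Peters.
Computing Lindahl equilibrium for public goods with and without funding caps.
In \emph{Proceedings of EC}, 2025.

\bibitem{MSWW}
K.~Munagala, Y.~Shen, K.~Wang, and Z.~Wang.
Approximate core for committee selection via multilinear extension and market
clearing. In \emph{Proceedings of SODA}, 2022.

\bibitem{SN}
H.~Song and T.~Nguyen.
Ordinal Lindahl equilibrium for voting.
arXiv:2603.04312, 2026.

\bibitem{SNL}
H.~Song, T.~Nguyen, and Y.-S.~Lin.
A few good choices.
In \emph{Proceedings of SODA}, 2026. arXiv:2506.22133.

\bibitem{Sto}
L.~Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1), 1976.

\bibitem{Wra}
C.~Wrathall.
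Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1), 1976.

\end{thebibliography}

\end{document}
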